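\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[hidelinks]{hyperref}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\bB}{{\boldsymbol{B}}}
\newcommand{\bK}{{\boldsymbol{K}}}
\newcommand{\bL}{{\boldsymbol{L}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{Perron semigroups and nonnegative traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semigroup of real matrices is Perron if the spectral radius of each element is
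an eigenvalue of that element. Protasov proved that an irreducible Perron semigroup of index at most two
has a common invariant cone. We give a short elementary proof that treats both indices at once.
It combines two observations: a matrix of rank at most two with a Perron eigenvalue has nonnegative trace,
and the conical hull of an irreducible semigroup without an invariant cone contains~$-I$.
Protasov's second theorem, that index two does not occur, is no longer needed
in the proof. We recover it afterwards.
\end{abstract}

\bigskip
\begin{center}
\large{\textbf{1. Introduction}}
\end{center}
\bigskip

A common invariant cone restricts the spectra of all products of a family of matrices.
Can the existence of the cone be read off from those spectra? Protasov~\cite{P25} showed
that, for irreducible families, it can, apart from exceptional cases in which every product has at least three
leading eigenvalues. The purpose of this note is to simplify the proof of that result.

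Let~$\cS$ be a multiplicative semigroup of real $d\times d$ matrices, not all of them zero.
It is {\em irreducible} if~$\{0\}$ and~$\re^d$ are its only common invariant subspaces in~$\re^d$.
A closed convex cone~$\bK\subset\re^d$ is {\em proper} if it has an interior point and
$\bK\cap(-\bK)=\{0\}$. An {\em invariant cone} of~$\cS$ is a proper cone~$\bK$ such that
$X\bK\subset\bK$ for all~$X\in\cS$. We write~$\rho(A)$ for the spectral radius of~$A$ and call
the eigenvalues of modulus~$\rho(A)$ {\em leading}.

\begin{defi}\label{d.perron}
A matrix~$A$ {\em has a Perron eigenvalue} if~$\rho(A)$ belongs to its spectrum.
A semigroup consisting of such matrices is a {\em Perron semigroup}.
\end{defi}

The Krein--Rutman theorem~\cite{KR} says that a matrix mapping a proper cone into itself
has a Perron eigenvalue. So only Perron semigroups can have invariant cones.
Our proof of the converse direction uses the Perron property through the following remark alone.

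\medskip
\noindent\textbf{Fact 1.} {\em A real matrix of rank at most two with a Perron eigenvalue has nonnegative trace.}
\medskip

Indeed, such a matrix~$A$ has at most two nonzero eigenvalues, counting multiplicities.
Hence $\tr A=\rho(A)+\mu$, where~$\mu$ is real and $|\mu|\le\rho(A)$.

\medskip
\noindent\textbf{Related works.} The main theorem and the terminology are from~\cite{P25}.
Two ingredients of our proof are also present there: normalized powers of a matrix,
and the fact that, under irreducibility, the closed conical hull of a nonzero orbit is either proper or the whole space.
We prove what we need of both.

The closest precedent for the use of traces is due to Bernik, Mastnak, and Radjavi
\cite[Proposition~4.3]{BMR}; see also~\cite[Proposition~2.2]{CD}. Using the Haar measure, they show that
a closed, positively homogeneous semigroup, irreducible over~$\co$, contains a rank-one matrix
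whenever a nonzero linear functional is nonnegative on it. We do not use this result.
Its role is taken by a few lines of elimination (Lemma~\ref{l.sums}), which need irreducibility only over~$\re$.
Arguments that lower a minimal rank are familiar from proofs of Burnside's theorem~\cite{RR},
and the passage from a cone of matrices to an invariant cone of vectors occurs in the theory of
ordered matrix algebras~\cite{MW}. We claim no priority for the individual lemmas. The contribution is
their combination with Fact~1, which removes the analysis of index two from the proof.

\medskip
Section~2 recalls other criteria for invariant cones. The results are stated in Section~3 and
proved in Section~4. Section~5 compares the argument with the original one.
Vectors are printed in bold, $I$ is the identity matrix, and $\|\cdot\|$ is the Euclidean norm or the
corresponding operator norm.

\bigskip
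\begin{center}
\large{\textbf{2. Known criteria for invariant cones}}
\end{center}
\bigskip

For a single matrix, Vandergraft~\cite{V} characterized the existence of an invariant cone by the Jordan form,
and Schneider~\cite{S} expressed the same condition as pointedness of the closed cone generated by the
powers of the matrix. The set~$\cC$ in Section~4 is a semigroup counterpart of Schneider's cone.
For finite irreducible families, a criterion in terms of the $L_1$-spectral radius is given in~\cite{P10}.
Algorithms are developed in~\cite{MP}, where positive combinations of matrix products also appear.

For irreducible {\em groups}, Benoist~\cite{B} proved that an invariant cone exists precisely when the group is
positively proximal. This means that some element has a unique and simple leading eigenvalue, and that
this eigenvalue is positive for every such element. An exposition can be found in~\cite{FM}.
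The theorem below allows singular matrices and does not assume a simple leading eigenvalue.
The only earlier proof of it known to us is the one in~\cite{P25}.

\bigskip
\begin{center}
\large{\textbf{3. The main results}}
\end{center}
\bigskip

\begin{defi}\label{d.index}
The {\em index} of a matrix is the number of blocks with leading eigenvalues in its complex Jordan form.
The {\em index} of a semigroup is the least of the indices of its matrices.
\end{defi}

\begin{theorem}[{Protasov \cite[Theorem~1]{P25}}]\label{th.main}
Every irreducible Perron semigroup of index at most two has an invariant cone.
\end{theorem}

The whole proof is in Subsection~4.1. It relies on Fact~1 and on textbook linear algebra and convexity.

To recover the other general theorem of~\cite{P25} as well, we add the semigroup form of an observation of
Benoist~\cite{B}. It plays no part in the proof of Theorem~\ref{th.main}.

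\begin{theorem}\label{th.one}
An irreducible semigroup with an invariant cone contains a matrix whose leading eigenvalue is unique and
algebraically simple. In particular, its index is one.
\end{theorem}

The two theorems and the Krein--Rutman theorem immediately give the following statement.
Its second part is~\cite[Theorem~2]{P25}.

\begin{cor}\label{c.two}
An irreducible semigroup has an invariant cone if and only if it is Perron and has index one.
The index of an irreducible Perron semigroup is never equal to two.
\end{cor}

\bigskip
\begin{center}
\large{\textbf{4. Proofs}}
\end{center}
\bigskip

For an irreducible semigroup~$\cS$, let~$\cT$ be the closure of the set
$$
\bigl\{\,tX\ :\ t\ge 0,\ X\in\cS\cup\{I\}\,\bigr\},
$$
and let~$\cC$ be the set of finite sums of elements of~$\cT$.
Then~$\cT$ is a semigroup with the same invariant cones as~$\cS$, and~$\cC$ is closed under sums, products, and
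multiplication by nonnegative numbers. If~$\cS$ is Perron, then so is~$\cT$, because the equation
$\det\,(\rho(X)I-X)=0$ is preserved under limits.

\bigskip
\begin{center}
\textbf{4.1. Proof of Theorem~\ref{th.main}}
\end{center}
\medskip

\begin{lemma}\label{l.rank}
For every $A\in\cS$, there is a nonzero $R\in\cT$ whose rank is at most the index of~$A$.
\end{lemma}
{\tt Proof.} If~$A$ is nilpotent, let~$R$ be the last nonzero term of the sequence $I,A,A^2,\ldots$
Its image lies in~$\ker A$, and $\dim\ker A$ is the index of~$A$.

Otherwise, rescale~$A$ so that $\rho(A)=1$. Then $\|A^k\|\ge1$ for all~$k$, and we let~$R$ be a limit point of
$A^k/\|A^k\|$. Pass to a complex Jordan basis of~$A$. The powers of the non-leading blocks tend to zero.
In the $k$th power of a leading block, the entries of the $j$th superdiagonal have modulus~$\binom{k}{j}$,
so the ratio of any other entry to the upper right one tends to zero. Thus~$R$ has at most one
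nonzero entry in each leading block and no others.
\hfill$\Box$

\begin{lemma}\label{l.sums}
If an irreducible semigroup~$\cS$ has no invariant cone, then

\textbf{a)} $\ \cC\bx=\re^d$ for every $\bx\ne0$;

\textbf{b)} $\ -I\in\cC$.
\end{lemma}
{\tt Proof.} \textbf{a)} The closure~$\bK$ of~$\cC\bx$ is a closed convex cone that contains~$\bx$ and is mapped
into itself by~$\cS$. Hence $\bK-\bK$ and $\bK\cap(-\bK)$ are invariant subspaces.
The first is nonzero, so it equals~$\re^d$ and~$\bK$ has an interior point.
Since~$\bK$ cannot be proper, the second is nonzero too, and so~$\bK=\re^d$.
Thus~$\cC\bx$ is a dense convex subset of~$\re^d$, and therefore equals~$\re^d$.

\textbf{b)} Choose $Y\in\cC$ for which $I+Y$ has the least rank. Suppose that $\by=(I+Y)\bx\ne0$ for some~$\bx$.
By~a), there is $Z\in\cC$ with $Z\by=-\by$. The matrix
$$
(I+Z)(I+Y)\ =\ I+(Y+Z+ZY)
$$
vanishes on $\ker\,(I+Y)$ and also at~$\bx$, so it has a smaller rank. As $Y+Z+ZY\in\cC$,
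this contradicts the choice of~$Y$. Hence $I+Y=0$.
\hfill$\Box$

\bigskip
\noindent{\tt Proof of Theorem~\ref{th.main}.} By Lemma~\ref{l.rank}, there is a nonzero $R\in\cT$ of rank at most two.
For every $X\in\cT$, Fact~1 applies to the matrix $XR\in\cT$. Taking sums, we get
\begin{equation}\label{eq.trace}
\tr\,(XR)\ \ge\ 0\qquad\mbox{for all }\ X\in\cC .
\end{equation}
Suppose that~$\cS$ has no invariant cone. Take~$\bu$ with $R\bu\ne0$ and then, by Lemma~\ref{l.sums}\,a), a matrix
$X\in\cC$ with $XR\bu=\bu$. The real matrix~$XR$ has rank at most two and has the eigenvalue~$1$.
So, apart from zeros, its eigenvalues are~$1$ and a real number~$\mu$ (possibly~$\mu=0$).
By Lemma~\ref{l.sums}\,b), we have $-XRX\in\cC$, and~(\ref{eq.trace}) yields
$$
0\ \le\ \tr\,(-XRXR)\ =\ -1-\mu^2,
$$
which is absurd.
\hfill$\Box$

\bigskip
\begin{center}
\textbf{4.2. Proof of Theorem~\ref{th.one}}
\end{center}
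\medskip

We follow the standard reduction to an element of minimal rank, as presented for groups in~\cite{FM}.
The fixed vector is obtained as a center of gravity, as in~\cite[Proposition~1]{P25}.

\medskip
\noindent{\tt Proof of Theorem~\ref{th.one}.} The case $d=1$ is trivial, so let $d\ge2$.
Let~$\bK$ be an invariant cone, let $R\in\cT$ have the least positive rank~$r$, and let~$\bL$ be the image of~$R$.
Denote by~$\cG$ the closure of $\{RX|_{\bL}:\ X\in\cT\}$. This is a positively homogeneous semigroup of operators on~$\bL$.
It preserves the cone $\bK\cap\bL$, which contains~$R\bK$ and hence has an interior point in~$\bL$.

For $G\in\cG$, we have $GR\in\cT$. By the minimality of~$r$, the operator~$G$ is either zero or invertible.
Compactness of the set $\{G\in\cG:\ \|G\|=1\}$ now gives $c>0$ such that $|\det G|\ge c\,\|G\|^r$ on~$\cG$. Therefore,
the operators $G\in\cG$ with $|\det G|=1$, together with the identity, form a bounded semigroup~$\cG_1$, and
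$$
\bB\ =\ \bigl\{\,\bx\in\bK\cap\bL\ :\ \|G\bx\|\le1\ \mbox{ for all }\ G\in\cG_1\,\bigr\}
$$
is a compact convex set with nonempty interior in~$\bL$. Each $G\in\cG_1$ maps~$\bB$ into itself and preserves volume.
Hence $G\bB=\bB$, and~$G$ fixes the center of gravity~$\bv$ of~$\bB$. The point~$\bv$ is interior to~$\bB$ in~$\bL$, and
$\bK\cap(-\bK)=\{0\}$, so $\bv\ne0$.

Every element of~$\cG$ is a multiple of an element of~$\cG_1$. Thus $RX\bv$ is a multiple of~$\bv$ for every $X\in\cT$.
The vectors~$X\bv$ span~$\re^d$ by irreducibility, and so $R=\bv\ba^T$ with some $\ba\ne0$.
For the same reason, $\ba^TX\bv\ne0$ for some $X\in\cT$. Then $RX\in\cT$ has rank one and nonzero trace, so
its leading eigenvalue is unique and simple. This property survives small perturbations and positive scaling.
Hence it holds for some matrix of $\cS\cup\{I\}$, and this matrix is not~$I$, since $d\ge2$.
\hfill$\Box$

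\bigskip
\begin{center}
\large{\textbf{5. Discussion}}
\end{center}
\bigskip

The proof of Theorem~\ref{th.main} in~\cite{P25} depends on excluding index two. This requires a classification of the
Perron semigroups of index two in the plane, a reduction to the plane by a limit projection, and separate arguments
for two trivial Jordan blocks, two unequal blocks, and two equal nontrivial blocks.
Index one is then settled by estimating the entries and eigenvalues of the products~$A^kX$.
Subsection~4.1 needs none of these steps. Nor does it produce a rank-one element or a compact group of operators,
as the arguments based on~\cite{B} or~\cite{BMR} do. The saving comes from replacing the Perron property, which is not preserved
by addition, with inequality~(\ref{eq.trace}), which is.

Lemma~\ref{l.sums} also gives a sufficient condition that does not mention the index: an irreducible semigroup~$\cS$ has an invariant cone
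if some linear functional~$f$ on matrices is nonnegative, and not identically zero, on~$\cS$.
Otherwise $-I\in\cC$, so for every $X\in\cS$ the matrix $-X$ is a sum of limits of nonnegative multiples of elements of~$\cS$,
which forces $f(X)=0$. This is a real counterpart of the result of~\cite{BMR} quoted in the Introduction.

Finally, the proof shows where the bound on the index comes from. Fact~1 fails in rank three, since the half-turn
${\rm diag}\,(1,-1,-1)$ has a Perron eigenvalue and trace~$-1$. The half-turns about the three coordinate axes
add up to~$-I$, so they have no common invariant cone. This accounts for the example in~\cite{P25} showing that the bound is sharp:
the group~$SO(3)$ is irreducible and Perron, has index three, and has no invariant cone.

\begin{thebibliography}{99}

\bibitem{B}
Y.~Benoist, {\em Automorphismes des c\^ones convexes}, Invent. Math. 141 (2000), 149--193.

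\bibitem{BMR}
J.~Bernik, M.~Mastnak, and H.~Radjavi, {\em Positivity and matrix semigroups},
Linear Algebra Appl. 434 (2011), 801--812.

\bibitem{CD}
G.~Cigler and R.~Drnov\v{s}ek, {\em On semigroups of matrices with nonnegative diagonals}, arXiv:1209.3882.

\bibitem{FM}
X.~Flamm and A.~Maret (eds.), {\em Proceedings of the Young Researchers Workshop on Positivity in Lie Groups},
arXiv:2212.04339.

\bibitem{KR}
M.\,G.~Krein and M.\,A.~Rutman, {\em Linear operators leaving invariant a cone in a Banach space},
Uspekhi Mat. Nauk 3 (1948), no.~1, 3--95.

\bibitem{MW}
J.~Ma and P.\,J.~Wojciechowski, {\em A proof of Weinberg's conjecture on lattice-ordered matrix algebras},
Proc. Amer. Math. Soc. 130 (2002), 2845--2851.

\bibitem{MP}
T.~Mejstrik and V.\,Yu.~Protasov, {\em Constructive solution of the common invariant cone problem}, arXiv:2505.01229.

\bibitem{P10}
V.\,Yu.~Protasov, {\em When do several linear operators share an invariant cone?},
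Linear Algebra Appl. 433 (2010), 781--789.

\bibitem{P25}
V.\,Yu.~Protasov, {\em Perron matrix semigroups}, arXiv:2502.10571.

\bibitem{RR}
H.~Radjavi and P.~Rosenthal, {\em Simultaneous Triangularization}, Springer, New York, 2000.

\bibitem{S}
H.~Schneider, {\em Geometric conditions for the existence of positive eigenvalues of matrices},
Linear Algebra Appl. 38 (1981), 253--271.

\bibitem{V}
J.\,S.~Vandergraft, {\em Spectral properties of matrices which have invariant cones},
SIAM J. Appl. Math. 16 (1968), 1208--1222.

\end{thebibliography}

\end{document}
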